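\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{\bf Note on neutral Jackiw-Pi vortices and the second order Maxwell-Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Maxwell-Higgs models of positive energy, with field dependent kinetic coefficients, that carry generalized Jackiw-Pi vortices, and we show that these vortices exist with arbitrary zeros. We then study the second order field equations. Below an explicit bound on the Higgs field, every static solution of finite energy is a Jackiw-Pi vortex or the vacuum, whatever its energy and number of zeros. A suitable choice of model makes the bound as large as desired. It cannot be removed: every regular model also has a continuum of non-self-dual solutions for each positive winding number.
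\end{abstract}

\section{Introduction}

At critical coupling, the vortices of the planar abelian Higgs model \cite{NO} obey first order equations \cite{Bog}. Taubes \cite{Tau} proved that this reduction loses nothing: every static solution of finite energy is self-dual or anti-self-dual. These vortices are not known in closed form. By contrast, the self-duality equations of the nonrelativistic Chern-Simons model of Jackiw and Pi \cite{JP} reduce to the Liouville equation and are solved by rational functions \cite{HY}. The Jackiw-Pi vortices are electrically charged.

Nonstandard kinetic terms \cite{LN,BHSM} make it possible to look for the same solutions in a relativistic Maxwell theory, where they are neutral. Ghosh \cite{Gh} found purely magnetic Liouville vortices in a gauged $O(3)$ model with a dielectric function. Bazeia, Casana, Ferreira and da Hora \cite{BCFH} found the radial ones in a model defined for $|\phi|\le1$. Other integrable cases appear in \cite{Con}. Sourrouille \cite{Sou} proposed, for real $n\ge0$, the generalized Jackiw-Pi equations, which in our units read
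\begin{equation}\label{JP}
(D_1\pm iD_2)\phi=0,\qquad B=\pm\sigma,\qquad \sigma=|\phi|^{2(n+1)} .
\end{equation}
He wrote down radial solutions and attributed them to a model with the ordinary Maxwell term. All these works concern first order equations. As far as we know, it has not been decided for any model carrying such vortices whether the second order equations have further solutions. The maximum principle used by Taubes is not available, because the linearized Liouville operator is indefinite.

In this note we answer that question. By a \emph{Jackiw-Pi vortex} we mean a solution of (\ref{JP}) with $\phi\not\equiv0$ and with $\sigma$ bounded and integrable. We first find the models that carry such vortices, and we construct vortices with any prescribed zeros (Theorems \ref{models} and \ref{zeros}). A dielectric function is unavoidable. In particular the identification made in \cite{Sou} fails by a sign, and we show that the model used there has no nontrivial static solution of finite energy (Theorem \ref{maxwell}).

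Our main results are Theorems \ref{rigid} and \ref{nonsd}. The first says that every nontrivial static solution of finite energy with $\sigma\le\sigma_*$ is a Jackiw-Pi vortex. The constant $\sigma_*$ is explicit, and no symmetry, energy bound or bound on the number of zeros is assumed. The second says that every regular model has non-self-dual solutions above this amplitude. Thus Taubes' equivalence can be arranged on any bounded range of $|\phi|$, but never on the whole field space of a regular model.

\section{Jackiw-Pi vortices from a dielectric Maxwell-Higgs model}

Consider the action
\begin{equation}\label{S}
S=\int d^3x\,\Big(-\frac14G(\rho)F_{\mu\nu}F^{\mu\nu}+\frac12\omega(\rho)\,\overline{D_\mu\phi}\,D^\mu\phi-V(\rho)\Big),
\end{equation}
where $D_\mu=\partial_\mu-iA_\mu$ and $\rho=|\phi|^2$. For $\rho>0$ the three functions are $C^1$, and $G,\omega>0$. Static fields are time independent with $A_0=0$, so they have no electric field or charge. Put
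\[
\mu=1/G,\quad H=GB,\quad j_k={\rm Im}(\bar\phi D_k\phi),\quad D_\pm=D_1\pm iD_2,\quad \partial_\pm=\partial_1\pm i\partial_2 .
\]
The energy is
\[
E=\int d^2x\,\Big(\frac12\mu H^2+\frac12\omega|D\phi|^2+V\Big),
\]
and we call it finite if each term is integrable. The field equations are
\begin{gather}
B=\mu H,\qquad \partial_2H=\omega j_1,\qquad \partial_1H=-\omega j_2,\label{amp}\\
D_k(\omega D_k\phi)=\big(\omega'|D\phi|^2-\mu'H^2+2V'\big)\phi .\label{kg}
\end{gather}
Since $D_\mp D_\pm=D_kD_k\pm B$, they may be written, with either sign, as $B=\mu H$ and
\begin{gather}
\pm\partial_\pm H=\omega\bar\phi D_\pm\phi-\tfrac12\omega\,\partial_\pm\rho,\label{amp2}\\
D_\mp(\omega D_\pm\phi)=\big(\omega'|D_\pm\phi|^2+2V'-\mu'H^2\pm\omega\mu H\big)\phi .\label{kg2}
\end{gather}

Suppose that one Jackiw-Pi vortex has finite energy and solves these equations where $\phi\ne0$. Then $H=\pm W$, where $W(\rho)=\sigma G$, and (\ref{amp2}) gives $(W'+\omega/2)\nabla\rho=0$. The values taken by $\rho$ at points where $\nabla\rho\neq0$ are dense in $(0,\sup\rho)$. Hence $W'=-\omega/2$ on this interval. Equation (\ref{kg2}) now reads $2V'=(\mu W^2)'$, and finite energy fixes the constant of integration. Therefore
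\begin{equation}\label{fam}
G=\frac W\sigma,\qquad \omega=-2W',\qquad V=\frac12\sigma W,\qquad W>0,\quad W'<0 .
\end{equation}
Conversely, if (\ref{fam}) holds, every Jackiw-Pi vortex with values in its range solves (\ref{amp2}) and (\ref{kg2}).

Note that $G=1$ would force $\omega=-2(n+1)\rho^n<0$. The positive function $\omega=(n+1)\rho^n$ of \cite{Sou} leads instead to (\ref{JP}) with the opposite relative sign.

We call a model (\ref{fam}) \emph{regular} if $W=w(\sigma)$, where $w$ is smooth on $[0,\Lambda)$, $w>0$ and $w'<0$ there, and one of the following holds:
\begin{itemize}
\item $\Lambda=\infty$;
\item $\Lambda<\infty$, and $w$ is $C^1$ up to $\Lambda$ with $w(\Lambda)=0$.
\end{itemize}
The field space is $\sigma<\Lambda$, and near $\phi=0$ the function $\omega$ behaves like $\rho^n$, as in \cite{Sou}. We write
\[
\vartheta(\sigma)=-2\sigma w'(\sigma),\qquad \Theta=\rho\,\omega=(n+1)\vartheta .
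\]
Primes on $w$ and $\vartheta$ are derivatives in $\sigma$; all other primes are derivatives in $\rho$. Two examples are
\begin{equation}\label{ex}
w=\frac{1-\sigma}2\quad(\Lambda=1),\qquad\qquad w=\frac1{1+\sigma/2R}\quad(\Lambda=\infty,\ R>0).
\end{equation}
The first has exactly the kinetic function $\omega=(n+1)\rho^n$. For $n=0$ the second has the kinetic term of the $O(3)$ model, as in \cite{Gh}. The model of \cite{BCFH} is also regular, with $n=0$ and $w\propto(1-\sigma)^2$.

The Bogomolnyi argument goes as usual \cite{LN,BHSM}. Let $J={\rm Im}(\overline{D_1\phi}D_2\phi)$ and $\xi=(w(0)-W)/\rho$. Then
\[
|D\phi|^2=|D_+\phi|^2+2J,\qquad \curl(\xi j)=\omega J-(w(0)-W)B ,
\]
so the energy density of a regular model equals
\begin{equation}\label{bog}
\tfrac12\omega|D_+\phi|^2+\tfrac12\mu(H-W)^2+w(0)B+\curl(\xi j).
\end{equation}
If $\sup\sigma<\Lambda$, then $|\xi j|\le C\sqrt{\sigma\omega}\,|D\phi|$, $\sigma\le CV$ and $|B|\le\mu H^2+C\sigma$. For a field of finite energy $\xi j$ and $B$ are thus integrable, and the last term of (\ref{bog}) integrates to zero. Conjugation of the fields gives the other sign.

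A Jackiw-Pi vortex with $\sup\sigma<\Lambda$ does have finite energy. Take the upper sign, so that $|D\phi|^2=2J$, and test the formula for $\curl(\xi j)$ with the square of a cutoff $\chi$ with $|\nabla\chi|\le1$. This gives $X\le C+C\sqrt X$ for $X=\int\chi^2\omega|D\phi|^2$, with $C$ independent of $\chi$. We have proved the following.

\begin{theorem}\label{models}
A Jackiw-Pi vortex can be a finite energy solution of (\ref{S}) only if (\ref{fam}) holds for $0<\rho<\sup\rho$. In a regular model every Jackiw-Pi vortex with $\sup\sigma<\Lambda$ is such a solution. Every field of finite energy with $\sup\sigma<\Lambda$ satisfies $E\ge w(0)|\Phi|$, where $\Phi=\int B$. Equality holds exactly for the Jackiw-Pi vortices and the vacuum.
\end{theorem}

We next construct vortices with zeros at distinct points $z_1,\dots,z_k$, of orders $m_1,\dots,m_k$. Put $\alpha_j=(n+1)m_j$ and
\[
\phi=e^v\prod_j(z-z_j)^{m_j},\qquad A=(\partial_2v,-\partial_1v).
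\]
Then (\ref{JP}) becomes $-\Delta v=\sigma$. This says that the metric $(n+1)\sigma|dz|^2$ has curvature $1$ and cone angles $2\pi\theta_j$ at $z_j$, where $\theta_j=1+\alpha_j$. Any such metric with a cone angle $2\pi\theta_\infty>0$ at infinity gives a vortex, with $v\in C^2$. By the Gauss-Bonnet formula its flux is
\[
\Phi=\frac{4\pi Y}{n+1},\qquad 2Y=1+\theta_\infty+\sum_j\alpha_j .
\]

If $\alpha_2,\dots,\alpha_k$ are integers, we use Liouville's formula
\begin{equation}\label{liou}
\sigma=\frac4{n+1}\,\frac{|df/dz|^2}{(1+|f|^2)^2}
\end{equation}
with $f=\int_{z_1}^z\prod_j(\zeta-z_j)^{\alpha_j}d\zeta$. This function is $(z-z_1)^{\theta_1}$ times a polynomial, so $\sigma$ is single valued. In particular, radial vortices exist for every real $n\geq0$ and every winding number.

If two or more of the $\alpha_j$ are not integers, we use the degree formula of Chen and Lin \cite{CL} (see also \cite[Theorem 7]{Er}). Take $N$ points on the sphere with angles $2\pi\theta_i>2\pi$, and let $2Y=2+\sum(\theta_i-1)$. Assume that $Y$ is noncritical, that is, not a nonnegative integer plus a sum of some of the $\theta_i$. The formula states that the Leray-Schauder degree of the curvature equation is the sum of the coefficients of the powers $x^\nu$, $\nu<Y$, in
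\[
(1-x)^{2-N}\prod_i(1-x^{\theta_i}).
\]
A metric exists whenever this sum is not zero.

Here $N=k+1$, and we are free to choose $\theta_\infty$. When $\theta_\infty>1+\sum\alpha_j$ we have $Y<\theta_\infty$. The factor $1-x^{\theta_\infty}$ then plays no role, and the degree is a partial sum of the coefficients of the fixed series
\[
\Gamma(x)=(1-x)^{1-k}\prod_{j=1}^k(1-x^{\theta_j}).
\]
Suppose that the degree vanished for all large noncritical $Y$. Then $\Gamma$ would be a finite sum of powers, and $\Gamma(e^{-s})$ would be entire in $s$. But at $s=2\pi i$ its denominator vanishes to order $k-1$ and its numerator to order at most $k-2$. This is a contradiction. The degree is constant between consecutive critical values, so we obtain the following.

\begin{theorem}\label{zeros}
For every real $n\ge0$, every finite set of zeros with multiplicities $m_j$ is the zero set of a Jackiw-Pi vortex. If at least two of the numbers $(n+1)m_j$ are not integers, the fluxes attained with these zeros contain intervals lying arbitrarily far out.
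\end{theorem}

Equations (\ref{JP}) are invariant under $\phi\to l^{1/(n+1)}\phi(lx)$, $A\to lA(lx)$. Every vortex can therefore be dilated to have arbitrarily small amplitude.

\section{Jackiw-Pi vortices from the second order equations}

We begin with identities that hold in a wider class of models. Let $W$ and $\mu$ be smooth functions of $\sigma\in[0,\Lambda)$, with $dW/d\sigma<0$ and with $\mu>0$ for $\sigma>0$. Let $\omega=-2W'$, $V=\mu W^2/2$ and $\Theta=\rho\omega$.

A \emph{static solution} consists of $\phi\in C^2$ and $A,H\in C^1$ satisfying (\ref{amp}) on the plane and (\ref{kg}) outside $Z=\{\phi=0\}$. We assume that its energy is finite. Following Taubes \cite{Tau}, we introduce
\[
h_\pm=W\mp H .
\]
By (\ref{amp2}),
\begin{equation}\label{grad}
\partial_\pm h_\pm=-\omega\bar\phi D_\pm\phi,\qquad |\nabla h_\pm|^2=\Theta\,\omega|D_\pm\phi|^2 .
\end{equation}
Applying $\partial_\mp$ and using (\ref{kg2}), we find
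\begin{equation}\label{lap}
-\Delta h_\pm=\Theta'|D_\pm\phi|^2+\rho\mu'h_+h_--\Theta\mu h_\pm .
\end{equation}
Given (\ref{amp}), this equation is equivalent to (\ref{kg}) outside $Z$. The field equations also give $\partial_iT_{ik}=0$ outside $Z$, where
\[
T_{ik}=\omega\,{\rm Re}(\overline{D_i\phi}D_k\phi)-\tfrac12\delta_{ik}\big(\omega|D\phi|^2+\mu h_+h_-\big).
\]

Since $\omega$ degenerates on $Z$ when $n>0$, we check that both relations hold as distributions on the whole plane. Multiply a test function by a cutoff $\eta_\delta(|\phi|)$ that vanishes for $|\phi|\le\delta$ and equals $1$ for $|\phi|\ge2\delta$. Its gradient is $O(1/\delta)$ on $S_\delta=\{\delta\le|\phi|\le2\delta\}$.

For (\ref{lap}), we have $\nabla h_\pm=O(\delta)$ on $S_\delta$, and locally the measure of $S_\delta$ tends to zero. The error therefore tends to zero. The right side of (\ref{lap}) vanishes almost everywhere on $Z$, so (\ref{lap}) extends.

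If $n=0$, the tensor $T$ is $C^1$ and locally constant in the interior of $Z$, so $\partial_iT_{ik}=0$ everywhere. If $n>0$, the function $\mu h_+h_-$ is $C^1$ with zero gradient on $Z$. The other terms of $T$ produce an error at most $C\delta^{2n-1}\int_{S_\delta}|D\phi|^2$ on the support of the test function. Let $\Pi=\phi\min(1,2\delta/|\phi|)$. The quantity ${\rm Re}(\overline{D_k\Pi}D_k\phi)$ is nonnegative, and it equals $|D\phi|^2$ where $|\phi|<2\delta$. An integration by parts shows that its local integrals are $O(\delta)$. So the error is $O(\delta^{2n})$ and tends to zero.

The tensor $T$ is integrable and has trace $-\mu h_+h_-$. Testing $\partial_iT_{ik}=0$ with $x_k\chi(x/L)$ and letting $L\to\infty$, we get the virial identity
\begin{equation}\label{vir}
\int d^2x\;\mu\,h_+h_-=0 .
\end{equation}

Consider first the models of \cite{Sou}, with $\mu=1$ and $W=(c-\sigma)/2$. Here Taubes' argument carries over. Since $\Theta'\ge0$, equation (\ref{lap}) gives $(-\Delta+\Theta)h_\pm\ge0$. The negative parts of $h_\pm$ are then subharmonic and square integrable, so they vanish. By (\ref{vir}), $h_+h_-\equiv0$, and the strong maximum principle shows that one factor vanishes identically. Using (\ref{grad}) and $2W=h_++h_-\ge0$, we conclude the following.

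\begin{theorem}\label{maxwell}
Let $G=1$, $\omega=(n+1)\rho^n$ and $V=(c-\sigma)^2/8$. Every static solution of finite energy satisfies $\sigma\le c$ and, for one choice of sign, $D_\pm\phi=0$ and $B=\pm(c-\sigma)/2$. For $c=0$, the case to which Jackiw-Pi vortices were attributed in \cite{Sou}, the only solution is the vacuum.
\end{theorem}

Now take a regular model, so that $\mu=\sigma/w$. Then $\rho\mu'=(n+1)\mu+\mu\Theta/2w$. Using $h_++h_-=2w$, equation (\ref{lap}) becomes
\begin{equation}\label{key}
-\Delta h_\pm=\Theta'|D_\pm\phi|^2+(n+1)\mu\Big(h_+h_--\frac{\vartheta}{2w}h_\pm^2\Big).
\end{equation}
The term $\mu h_+h_-$ has the wrong sign for a maximum principle. However, it is exactly the virial density, and the other terms are quadratic in the deviation from self-duality. This reflects the scale invariance of (\ref{JP}), and it allows us to argue by integration.

Suppose that $\sigma_*<\Lambda$ and $\kappa>0$ satisfy
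\begin{equation}\label{cond}
\sigma\vartheta'\ge\kappa\vartheta^2,\qquad \vartheta<2w\,(1-e^{-\kappa w})\qquad\text{for }0\le\sigma\le\sigma_* .
\end{equation}
Take a solution with $\phi\not\equiv0$ and $\sigma\le\sigma_*$. The first condition says that $\Theta'\ge\kappa\Theta\omega$. By (\ref{grad}) and (\ref{key}),
\[
-\Delta e^{\kappa h_\pm}\ge\kappa(n+1)\,\mu\,e^{\kappa h_\pm}\Big(h_+h_--\frac\vartheta{2w}h_\pm^2\Big).
\]
By Kato's inequality, the same holds with $h_\pm$ replaced by
\[
h=\min(h_+,h_-)=w-|H| .
\]

We have $h\le w(0)$ and $\Theta\le CV$. Hence (\ref{grad}) and the Cauchy-Schwarz inequality show that $\nabla e^{\kappa h}$ is integrable. The right side is integrable too, being bounded by $C\mu(W^2+H^2)$. We may therefore integrate over the plane with no boundary term. Subtracting (\ref{vir}) and using $h_+h_-=h(2w-h)$, we obtain
\begin{equation}\label{ineq}
0\ge\int d^2x\;\mu\,e^{\kappa h}h^2\Big[(2w-h)\,\frac{1-e^{-\kappa h}}h-\frac\vartheta{2w}\Big].
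\end{equation}
The function $(1-e^{-\kappa h})/h$ is positive and decreasing on the real line, and $h\le w$. So the bracket is at least $1-e^{-\kappa w}-\vartheta/2w$, which is positive by (\ref{cond}). It follows that $h=0$ outside $Z$.

On $Z$ we have $\nabla h_\pm=0$. The locally Lipschitz function $h$ thus has zero gradient almost everywhere, and so $h\equiv0$. Then $|H|=w>0$, so $H$ has constant sign and one of $h_\pm$ vanishes identically. Equation (\ref{grad}) gives $D_\pm\phi=0$, and $B=\mu H=\pm\sigma$. Finally, $\sigma\le CV$ is integrable. This proves our first main result.

\begin{theorem}\label{rigid}
In a regular model let $\sigma_*$ satisfy (\ref{cond}) for some $\kappa>0$. Then the static solutions of finite energy with $\phi\not\equiv0$ and $\sigma\le\sigma_*$ are exactly the Jackiw-Pi vortices with $\sigma\le\sigma_*$.
\end{theorem}

Every regular model admits some $\sigma_*>0$, because $\vartheta(0)=0<\vartheta'(0)$. The two examples (\ref{ex}) give explicit values.
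\begin{itemize}
\item In the first, $\vartheta=\sigma$. We can take $\kappa=3$ and $\sigma_*=1/3$, since $\frac13<\frac23(1-e^{-1})$.
\item In the second, put $\tilde\sigma=\sigma/2R\le1/2$. Then $\sigma\vartheta'/\vartheta^2=(1-\tilde\sigma^2)/2\tilde\sigma\ge3/4$ and $\vartheta/2w\le1/3<1-e^{-1/2}$. We can take $\kappa=3/4$ and $\sigma_*=R$, where $R$ is arbitrary.
\end{itemize}
For $n=0$, the Jackiw-Pi vortices are given by (\ref{liou}) with $f$ rational \cite{HY}. In that case Theorem \ref{rigid} solves the second order equations in closed form in the whole range $\sigma\le\sigma_*$.

\section{Non-self-dual vortices from the same models}

We now show that the bound on $\sigma$ cannot be dropped. Fix a regular model and an integer $m\ge1$, and put $\alpha=(n+1)m$ and $\beta=\alpha+1\ge2$. We look for radial solutions
\[
\phi=\sigma(r)^{1/(2n+2)}e^{im\theta},\qquad A=\Big(m-\frac{a(r)}{n+1}\Big)d\theta .
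\]
A dot denotes $d/d\tau$, with $\tau=\log r$. In this section $h$ stands for $h_+$, and
\[
y=(n+1)r^2,\qquad p=\frac{\dot\sigma}{2\sigma}-a,\qquad \lambda=\frac{\sigma\vartheta'}{\vartheta},\qquad g=\frac{\sigma}{\vartheta w}\Big(2w-h-\frac{\vartheta h}{2w}\Big).
\]
Then $D_+\phi=e^{i\theta}\phi\,p/((n+1)r)$. By (\ref{grad}) and (\ref{key}), the field equations for $r>0$ are
\begin{equation}\label{ode}
\begin{gathered}
\dot y=2y,\qquad \dot\sigma=2(p+a)\sigma,\qquad \dot a=-y\sigma\Big(1-\frac hw\Big),\\
\dot h=-\vartheta p,\qquad \dot p=-\lambda p(p+2a)+yhg .
\end{gathered}
\end{equation}
This system is smooth at $\sigma=0$. There $\lambda=1$, and $g=2\sigma/\vartheta=g_0$ at $\sigma=h=0$, where $g_0=1/|w'(0)|$.

The shooting will be controlled by the function
\begin{equation}\label{M}
M=\vartheta p\Big(1+a+\frac p2\Big)-\frac12y\mu q,\qquad q=h(2w-h).
\end{equation}
To differentiate it, put $Q=y\mu(q-\vartheta h^2/2w)$. From (\ref{ode}) we have $\dot H=-\vartheta a$, $\dot w=-\vartheta(p+a)$ and $\dot\mu=(p+a)(2+\vartheta/w)\mu$. These give
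\begin{align*}
\tfrac{d}{d\tau}(\vartheta p)&=\sigma\vartheta'p^2+Q,\\
\tfrac{d}{d\tau}\big(\vartheta p(p+2a)\big)&=2(p+a)Q-2y\mu\vartheta Hp,\\
\tfrac{d}{d\tau}(y\mu q)&=2y\mu q+2(p+a)Q-2y\mu\vartheta Hp .
\end{align*}
Therefore
\begin{equation}\label{Mdot}
\dot M=\sigma\vartheta'p^2-\frac{y\sigma\vartheta}{2w^2}\,h^2 .
\end{equation}

\medskip\noindent{\it Solutions regular at the origin.}
The points $y=\sigma=p=0$, $a>0$, form a manifold of equilibria of (\ref{ode}). At $a=\alpha$, $h=-\varepsilon$ the normal eigenvalues are $2$, $2\alpha$ and $-2\alpha$. The unstable manifold of this point is a smooth graph over $(y,\sigma)$, and it depends smoothly on $\varepsilon$ \cite{Fen}. It contains the invariant line $y=p=0$, $a=\alpha$, $h=-\varepsilon$. Hence, on it, $p$, $a-\alpha$ and $h+\varepsilon$ are $y$ times smooth functions of $(y,\sigma,\varepsilon)$.

Its solutions with $\sigma>0$ are labelled by $s\in\mathbb R$, through
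\[
\sigma\sim\frac{4\beta^2e^{\beta s}}{n+1}\,r^{2\alpha}\qquad(r\to0).
\]
They give $\phi\in C^2$ and $A,H\in C^1$ at the origin, and $M(-\infty)=0$.

For $\varepsilon=0$ we have $h=p=0$, and the solution is the Jackiw-Pi vortex
\[
\sigma_s=\frac{\beta^2}{y}\sech^2\beta(\tau+s/2),\qquad a=-1-\beta h_1,\qquad h_1=\tanh\beta(\tau+s/2).
\]
We take $s<s_\Lambda$, where $s_\Lambda\le\infty$ is the value at which $\max\sigma_s$ reaches $\Lambda$.

To first order in $\varepsilon$, $h$ satisfies $-\ddot h=2y\sigma_sh$, whose solution with limit $-1$ at $-\infty$ is $h_1$. Thus, as $\varepsilon\to0$,
\begin{equation}\label{lin}
\frac h\varepsilon\to h_1,\qquad \frac p{\varepsilon y}\to-\frac{\dot h_1}{y\vartheta}=-\frac{\sigma_s}{\beta\vartheta(\sigma_s)} .
\end{equation}
The convergence is uniform for $\tau$ bounded above and $s$ in compact sets. By (\ref{Mdot}),
\begin{equation}\label{Mlim}
\frac{M(\tau_1)}{\varepsilon^2}\to\int_{-\infty}^{\tau_1}d\tau\,\Big(\frac{\sigma\vartheta'}{\vartheta^2}\dot h_1^2-\frac{y\sigma\vartheta}{2w^2}h_1^2\Big)\Big|_{\sigma=\sigma_s}.
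\end{equation}

\medskip\noindent{\it The sign of $M$.}
Define
\[
I(s)=\int_{-\infty}^\infty d\tau\,\Big(\frac{\dot h_1^2}{\vartheta(\sigma_s)}+\frac{y\sigma_sh_1^2}{w(\sigma_s)}\Big),
\]
which converges because $\beta>1$. After the shift $\tau\to\tau-s/2$, the functions $h_1$ and $y\sigma_s$ do not depend on $s$, and $\sigma_s=e^s\sigma_0$. So the integral in (\ref{Mlim}), taken over the whole line, is $-dI/ds$.

We claim that $I\to\infty$ at both ends of $(-\infty,s_\Lambda)$.
\begin{itemize}
\item As $s\to-\infty$, $\vartheta(e^s\sigma_0)\to0$ pointwise, and Fatou's lemma applies.
\item If $\Lambda=\infty$, use $\dot\sigma_0\le-2\sigma_0$ on $[0,1]$. It gives
\[
\int_0^1\vartheta(e^s\sigma_0)\,d\tau\le w(e^s\sigma_0(1))-w(e^s\sigma_0(0)),
\]
which tends to zero as $s\to\infty$, since $w$ is monotone and bounded. By the Cauchy-Schwarz inequality, $\int_0^1\dot h_1^2/\vartheta\to\infty$.
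\item If $\Lambda<\infty$, then $w\le C(\Lambda-\sigma)$, and $h_1=-1/\beta\neq0$ at the maximum of $\sigma_0$. The second term of $I$ diverges at $s=s_\Lambda$, and Fatou's lemma applies again.
\end{itemize}
Hence there are $s_1<s_2$ and $b>0$ such that
\begin{equation}\label{signs}
-\frac{dI}{ds}(s_1)\ge4b,\qquad -\frac{dI}{ds}(s_2)\le-4b .
\end{equation}

\medskip\noindent{\it The exterior region.}
Fix $\delta\in(0,\Lambda)$ so small that, for $\sigma\le\delta$ and $|h|\le\delta$,
\[
\lambda\ge4/5,\qquad 0<g\le2g_0,\qquad \vartheta\ge\sigma/g_0,\qquad h<w .
\]
Let $0<\varepsilon\le\delta/2$, and consider the strip
\begin{equation}\label{strip}
-3g_0\,\varepsilon y\le p\le0 .
\end{equation}
Suppose that at $\tau=\tau_1$ a solution lies in its interior and satisfies
\begin{equation}\label{init}
y\ge1,\qquad \sigma<\delta,\qquad y^2\sigma<\eta,\qquad a<-\tfrac52,\qquad \tfrac12\varepsilon<h<\tfrac32\varepsilon ,
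\end{equation}
with $\eta$ to be chosen. As long as it stays in the strip and $h\le2\varepsilon$, equations (\ref{ode}) give $\dot h\ge0$, $-y\sigma\le\dot a<0$ and $\dot\sigma\le-5\sigma$. Consequently
\begin{equation}\label{decay}
y^2\sigma\le\eta\,e^{-(\tau-\tau_1)},\qquad \dot h\le C\varepsilon y\sigma,\qquad |\dot M|\le C\varepsilon^2y^2\sigma ,
\end{equation}
where $C$ depends only on the model and on $\delta$. Fix $\eta$ so that $C\eta<\min(\frac12,b)$. Then $h<2\varepsilon$ persists, $a$ stays bounded, and the solution exists for as long as it remains in the strip. During this time
\begin{equation}\label{drift}
|M(\tau)-M(\tau_1)|\le b\,\varepsilon^2 .
\end{equation}

On the upper edge $p=0$ we have $\dot p=yhg>0$ and $M=-\frac12y\mu q<0$. On the lower edge, $\lambda p(p+2a)\ge4|p|$, so
\[
\frac d{d\tau}(p+3g_0\varepsilon y)\le(-12+4+6)\,g_0\varepsilon y<0,\qquad M\ge\Big(\frac92-2\Big)\varepsilon y\sigma>0 .
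\]
Thus every exit is transversal, and the sign of $M$ tells us through which edge it occurs. If the solution never exits, then $M=O(y^2\sigma)\to0$.

\medskip\noindent{\it Matching.}
For $\varepsilon=0$ we have $y^2\sigma_s\to0$, $a\to-1-\beta\le-3$ and $h_1\to1$ as $\tau\to\infty$, uniformly for $s\in[s_1,s_2]$. Choose $\tau_1$ large and then $\varepsilon>0$ small. By (\ref{lin}), every solution with $s\in[s_1,s_2]$ has $\sigma<\Lambda$ up to $\tau_1$, satisfies (\ref{init}), and lies inside the strip at $\tau_1$. By (\ref{Mlim}) and (\ref{signs}) we may also assume that
\[
M(\tau_1)\ge2b\varepsilon^2\quad\text{for }s=s_1,\qquad M(\tau_1)\le-2b\varepsilon^2\quad\text{for }s=s_2 .
\]
By (\ref{drift}), $M$ cannot tend to zero for these two solutions. The first therefore exits through the lower edge, and the second through the upper edge.

We finish with Wa\.zewski's argument \cite{Har}. By transversality, the two sets of $s\in[s_1,s_2]$ that exit through each edge are relatively open. They are also disjoint and nonempty. Hence, for some $s$, the solution stays in the strip for all $\tau\ge\tau_1$.

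For large $\tau$ its energy density, multiplied by $r^2$, is at most $C\sigma(y+p^2+a^2)=O(y^2\sigma)$. By (\ref{decay}) the energy is finite. At the origin $h_+=-\varepsilon$ and $h_-=2w(0)+\varepsilon$ are both nonzero, so the solution is not a Jackiw-Pi vortex. Different values of $\varepsilon$ give different values of the gauge invariant quantity $H(0)$. This proves our second main result.

\begin{theorem}\label{nonsd}
In every regular model, for every integer $m\ge1$ and every sufficiently small $\varepsilon>0$, there is a radial static solution of finite energy with winding number $m$ and $H(0)=w(0)+\varepsilon$. It satisfies (\ref{JP}) with neither sign.
\end{theorem}

By Theorem \ref{models} these solutions have $E>w(0)|\Phi|$, and by Theorem \ref{rigid} their amplitude exceeds $\sigma_*$. For example, with the kinetic function $(n+1)\rho^n$ and the first choice in (\ref{ex}), non-self-dual solutions exist, and each of them has $\sigma>1/3$ somewhere. We have not determined the optimal value of $\sigma_*$ in a given model.

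\end{document}
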